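\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[2]{\big\langle #1\big\rangle_{#2}}
\allowdisplaybreaks
\begin{document}
\title{Finite-time blow-up in three-dimensional thermoviscoelasticity\\
involving bounded temperature-dependent viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The isotropic Kelvin-Voigt system
\[
\left\{\begin{array}{l}
u_{tt}=\dv\big(2\mu(\Theta)\na^su_t+\lambda(\Theta)(\dv u_t)I\big)
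 +\dv\big(2\hat\mu\na^su+\hat\lambda(\dv u)I\big)-\na f(\Theta),\\[1mm]
\Theta_t=\Delta\Theta+2\mu(\Theta)|\na^su_t|^2+\lambda(\Theta)(\dv u_t)^2-f(\Theta)\dv u_t
\end{array}\right.
\]
is studied in a ball in $\R^3$, with constant elastic moduli and with $f$ growing at most linearly.
This includes the thermodynamically consistent choice $f(\Theta)=b\Theta$.
For a class of smooth shear and bulk viscosities which lie between two positive constants,
the temperature is shown to become unbounded in finite time.
This happens for a set of smooth initial data which, among radial data, is open in $C^1$ and dense in the energy space.
\end{abstract}

\section{Introduction}
Viscous friction in a solid produces heat, and heat changes the viscosity. A basic question about this feedback is
whether it can create a hotspot, that is, an unbounded temperature, out of smooth data. In one space dimension it is described by
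\begin{equation}\label{1d}
u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x,\qquad
\Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}.
\end{equation}
The theory for temperature-independent viscosities goes back to \cite{D,DH}.
For arbitrary continuous $\gamma$ lying between two positive constants, and for $f$ growing with an exponent less than $\frac32$,
Winkler \cite{W1} constructed global weak solutions for large data.
Regular solutions were obtained under additional hypotheses in \cite{W2,Me}.

In higher dimensions, bounded temperature-dependent viscosities are known to admit global weak solutions in a scalar
version of (\ref{1d}) (\cite{MG}), and global generalized solutions in a vectorial model without thermal dilation (\cite{CLW}).
For temperature-independent viscosities we refer to \cite{Ro,PZ}, where the heat capacity grows with $\Theta$, and to \cite{W4}
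for generalized solutions when it is constant.
The results in \cite{MG,CLW} leave open whether singularities actually occur.
The closest result in that direction is \cite{W3}. There, blow-up is derived for a scalar model in which both the viscosity
and the elastic stiffness are multiples of a superlinear function $\gamma$ with $\int^\infty 1/\gamma<\infty$,
and which lacks the energy conservation law of (\ref{1d}).

\medskip\noindent{\bf Main results.}\quad
We show that in three dimensions hotspots can form with bounded viscosities and with conserved energy. We consider
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_{tt}=\dv\big(2\mu(\Theta)\na^su_t+\lambda(\Theta)(\dv u_t)I\big)\\
\qquad\quad+\dv\big(2\hat\mu\na^su+\hat\lambda(\dv u)I\big)-\na f(\Theta), & x\in\Om,\ t>0,\\[1mm]
\Theta_t=\Delta\Theta+2\mu(\Theta)|\na^su_t|^2+\lambda(\Theta)(\dv u_t)^2-f(\Theta)\dv u_t, & x\in\Om,\ t>0,\\[1mm]
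u=0,\quad \pa_n\Theta=0, & x\in\pa\Om,\ t>0,\\[1mm]
(u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x), & x\in\Om,
\end{array}\right.
\end{equation}
in a ball $\Om\subset\R^3$ centered at the origin, where $\na^s$ is the symmetric gradient, and where
\begin{equation}\label{f}
\hat\mu>0,\quad 2\hat\mu+3\hat\lambda>0,\quad f\in C^2([0,\infty)),\quad f(0)=0,\quad
\sup_{\xi\ge0}\frac{|f(\xi)|}{1+\xi}<\infty.
\end{equation}
Solutions conserve the total energy
\[
\int_\Om\Big\{\tfrac12|u_t|^2+\hat\mu|\na^su|^2+\tfrac{\hat\lambda}2(\dv u)^2+\Theta\Big\},
\]
and if $f(\xi)=b\xi$ and $\Theta>0$, then the entropy $\int_\Om\ln\Theta$ is nondecreasing.

Let $\mathcal X$ be the set of all radially symmetric $(u_0,u_{0t},\Theta_0)$ which are smooth in $\overline\Om$ and satisfy
$\Theta_0\ge0$ in $\Om$ as well as $u_0=u_{0t}=0$ and $\pa_n\Theta_0=0$ on $\pa\Om$.
A vector field is called radially symmetric if it has the form $\varphi(|x|)x/|x|$.

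\begin{defi}
A {\em strong solution} of (\ref{0}) on $[0,T)$ is a pair $(u,\Theta)$ such that $\Theta\ge0$, that $u_t$ and $\Theta$ belong to
$W^{2,1}_6(\Om\times(0,T'))$ for all $T'<T$, and that (\ref{0}) holds almost everywhere.
\end{defi}
For such solutions $\na u_t$ and $\na\Theta$ are continuous in $\overline\Om\times[0,T)$.
In the setting below, each element of $\mathcal X$ generates a unique strong solution on a maximal interval $[0,T_{max})$
(Lemma \ref{loc}).

\begin{theo}\label{main}
There exist $k\in(\sqrt2,\frac32)$ and $\nu_0>0$ such that for each $\nu\in(0,\nu_0]$ one can find $\eps_0>0$ with the following property.
Let $P\in C^\infty(\R)$ be periodic, of any period, and suppose that
\begin{equation}\label{P}
|P|\le k,\qquad \langle P\rangle=0,\qquad \langle P^2\rangle\ge k^2-\eps_0,
\end{equation}
where $\langle\cdot\rangle$ denotes the mean over a period. Let
\begin{equation}\label{visc}
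\mu=\frac\nu8(3-2P),\qquad \lambda=\frac\nu4(1+2P).
\end{equation}
Then for every ball $\Om\subset\R^3$, all $\hat\mu,\hat\lambda,f$ fulfilling (\ref{f}) and every $T>0$, there is a set
$\mathcal B\subset\mathcal X$, open in $\mathcal X$ with respect to $C^1\times C^1\times C^1$ and dense in $\mathcal X$ with respect to
$C^1\times W^{1,2}\times L^2$, such that for all data in $\mathcal B$,
\[
T_{max}\le T\qquad\mbox{and}\qquad\limsup_{t\nearrow T_{max}}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\]
Outside each neighborhood of the origin, $\Theta$ remains bounded.
\end{theo}

\noindent{\bf Remark.}\quad
i) The shear viscosity $\mu$ and the bulk viscosity $\lambda+\frac23\mu=\frac\nu6(3+2P)$ lie between positive constants,
as required of $\gamma$ in \cite{W1}. One may take $P(\xi)=k\tanh(M\sin(\xi/M'))$ with $M$ large and any $M'>0$.
Thus the viscosities can be analytic with arbitrarily small derivatives.

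ii) Since $2\mu+\lambda\equiv\nu$, plane longitudinal motions of the same material obey (\ref{1d}) with constant $\gamma$.

iii) By density, blow-up occurs for data of arbitrarily small energy.

iv) The proof needs viscosities which oscillate, and which are small compared with the heat conductivity.
It does not decide the cases of constant or monotone viscosities.

\medskip\noindent{\bf Main ideas.}\quad
Where a radial temperature is steep, (\ref{visc}) turns the body into a fine laminate of spherical shells.
In such a laminate the radial velocity approximately solves
\begin{equation}\label{hardy}
v_t=v_{rr}+\frac2rv_r+\frac{\frac14-\ell}{r^2}\,v,\qquad \ell:=\frac94-\langle P^2\rangle<\frac14,
\end{equation}
whose solutions typically behave like the unbounded function $r^{\sqrt\ell-1/2}$.
The resulting heat production makes the temperature steep on a smaller scale, and the process can repeat.

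The difficulty is to exclude that this stops because $\Theta$ develops flat parts.
In Section \ref{s4} we study limits of rescaled solutions and examine the outermost point at which $\Theta_r\ge0$.
Heat produced further inside makes $\Theta_r$ negative there. Heat produced further outside varies slowly on the thermal time scale,
and so has almost no effect, by Newton's shell theorem.

To find a place where this argument can start, we assume that no blow-up occurs and maximize
$R^{-\beta}$ times the energy dissipated in $B_R$, where $\beta$ is slightly larger than $2\sqrt\ell$.
Outside the maximizing radius, a sharp energy inequality is then almost an equality, and this forces lamination at a suitably chosen time.
The lamination spreads to the origin, which contradicts maximality (Section \ref{s6}).
Thermal stresses are of lower order thanks to a Gaussian energy estimate, which dictates the choice of $k$ (Section \ref{s5}).

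Singular solutions caused by radial anisotropy were found by De Giorgi \cite{DG} and, in linear elasticity, by Ne\v cas and \v St\'\i pl \cite{NS};
parabolic examples are given in \cite{SJ,Mo}. In (\ref{0}) the material law is isotropic, and the solution has to generate the anisotropy.
We also borrow the compensated compactness treatment of laminates due to Murat and Tartar (see \cite{Ta}), iteration by compactness as in \cite{AL},
sharp differential inequalities for local energies as in \cite{PS}, and backward Gaussian weights as in \cite{St}.

\section{Preliminaries. A class of linear radial problems}\label{s2}
If $R_\Om$ is the radius of $\Om$, we replace $x,t,u$ by $x/R_\Om$, $\nu t/R_\Om^2$, $\nu u/R_\Om^2$.
This leads to $\Om=B_1$ and to $\nu=1$ in (\ref{visc}), preserves (\ref{f}), and turns the heat conductivity into the reciprocal
$\kappa$ of the original value of $\nu$.

Radial fields are identified with their profiles, so that $\dv v=v_r+2v/r$ and $|\na v|^2=v_r^2+2v^2/r^2$.
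Unless a measure is displayed, profiles are integrated against $r^2dr$ or $r^2drdt$, and $\langle\cdot\rangle_E$ is the corresponding mean over $E$.
We write $Q_R(t_0)=B_R\times(t_0-R^2,t_0)$ and $Q_R=Q_R(0)$, and call $\{r=0\}$ the axis.

For radial $u$ the elastic force equals $a\na\dv u$ with a constant $a>0$.
With $v=u_t$ and $q=P(\Theta)$, the viscous stress tested against a radial field $\psi$ is
\[
\Big(\frac34-\frac q2\Big)\Big(v_r\psi_r+\frac{2v\psi}{r^2}\Big)+\Big(\frac14+\frac q2\Big)\dv v\dv\psi
=\Big(v_r+\frac{q+\frac12}rv\Big)\Big(\psi_r+\frac{q+\frac12}r\psi\Big)+\Big(\frac94-q^2\Big)\frac{v\psi}{r^2}.
\]
Hence (\ref{0}) becomes
\begin{align}
v_t&=\sigma_r+\Big(\frac32-q\Big)\frac\sigma r-W\frac v{r^2}+g_r, &\sigma&:=v_r+\Big(q+\frac12\Big)\frac vr,\label{lin}\\
\Theta_t&=\kappa\Delta\Theta+S, & S&:=H-f(\Theta)\dv v,\qquad H:=\sigma^2+W\frac{v^2}{r^2},\label{heat}
\end{align}
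where $W=\frac94-q^2$ and $g=a\dv u-f(\Theta)$.

We shall need (\ref{lin}) for general measurable coefficients with
\begin{equation}\label{adm}
h\le W\le\tfrac94-q^2,
\end{equation}
where $h\in[\frac18,\frac14)$ is fixed in the next lemma. Then $H$ is comparable to $|\na v|^2$.
A {\em solution} of (\ref{lin}) is a distributional solution in $\{r>0\}$ with $v\in L^\infty_tL^2$ and $|\na v|,g\in L^2$, locally up to the axis.
Functions vanishing near the axis are dense in this energy space, so that
\begin{equation}\label{en}
\tfrac12(v^2)_t=r^{-2}\big(r^2(\sigma+g)v\big)_r-H-g\dv v
\end{equation}
holds in the sense of distributions across the axis.

\begin{lem}\label{gauss}
There are absolute constants $\al\in(0,\frac14]$ and $C>0$ such that with $h:=\frac14-\frac\al2$ the following holds.
If $v$ solves (\ref{lin}), (\ref{adm}) in $B_1$ with $v(1,t)=0$, and if $\tau=t_1-t>0$ and $\Gamma=e^{-r^2/(4\tau)}$, then
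\[
\frac d{dt}\int v^2\Gamma+\frac{\frac12+\al}\tau\int v^2\Gamma+\al\int|\na v|^2\Gamma\le C\int g^2\Gamma.
\]
\end{lem}
\proof
Extend $v$ by zero. From (\ref{en}), on completing squares,
\[
-\frac12\frac d{dt}\int v^2\Gamma=\mathcal K+\frac1{4\tau}\int v^2\Gamma+\int\Big(W-\frac14\Big)\frac{v^2}{r^2}\Gamma
+\int g\Big(\dv v-\frac{rv}{2\tau}\Big)\Gamma,
\]
where
\[
\mathcal K:=\int\Big\{\Big(\sigma-\frac{rv}{4\tau}\Big)^2+\Big(\frac1{2r}-\frac r{4\tau}\Big)^2v^2\Big\}\Gamma.
\]
We claim that there is $\al\in(0,\frac14]$ such that
$\mathcal K\ge\al\int(|\na v|^2+\tau^{-1}v^2+\tau^{-2}r^2v^2)\Gamma$ whenever $|q|\le\frac32$.
By scaling, let $\tau=1$. Outside $[1,2]$ we have $(\frac1{2r}-\frac r4)^2\ge c(r^{-2}+r^2)$.
In particular $v^2\le C\mathcal K$ at some point of $[\frac12,1]$.
Since $|v_r|\le|\sigma-\frac{rv}4|+C(r+\frac1r)|v|$, Gronwall's lemma extends this bound to $[\frac12,2]$,
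and the same inequality then controls $v_r$ on $(0,\infty)$. This proves the claim.
The lemma follows from Young's inequality and $(W-\frac14)v^2/r^2\ge-\frac\al4|\na v|^2$.
\qed

From now on $\al$ and $h$ are fixed, and we let
\[
k:=\sqrt{\tfrac94-h}\in(\sqrt2,\tfrac32).
\]
Thus $|P|\le k$ implies (\ref{adm}). Away from the axis the equations are one-dimensional, with the following consequences.

\begin{lem}\label{basic}
Let $v$ solve (\ref{lin}), (\ref{adm}).

i) $\displaystyle\sup_{-R^2<t<0}\int_{B_R}v^2+\iint_{Q_R}|\na v|^2\le CR^{-2}\iint_{Q_{2R}}v^2+C\iint_{Q_{2R}}g^2$.

ii) If $g=0$, then on $E=[\frac R2,R]\times[-R^2,0]$, with $[\cdot]$ denoting the parabolic H\"older seminorm,
\[
\sup_E|v|+R^{3/4}[v]_{3/4,E}+R\av{|v_r|^8}{E}^{1/8}\le C\av{v^2}{Q_{2R}}^{1/2}.
\]

iii) Locally off the axis, $g\in L^p_tL^2_r$ with $2\le p<\infty$ implies $v_r\in L^p_tL^2_r$.

iv) Let $z\in L^1$ be radial with $z_t-\kappa\Delta z=F$. Then locally off the axis,
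\begin{align*}
F\in L^1&\ \Longrightarrow\ z\in L^3_tL^2_r,\\
F\in L^{3/2}_tL^1_r&\ \Longrightarrow\ z\in L^\infty_tL^2_r\cap L^2_tH^{9/8}_r\cap H^{9/16}_tL^2_r,\\
F\in L^3_tL^1_r&\ \Longrightarrow\ z\mbox{ is H\"older continuous}.
\end{align*}
Parts iii) and iv) come with the corresponding estimates. They hold up to the final time, and up to $r=1$ if $v=0$ and $z_r=0$ there.
\end{lem}
\proof
Part i) follows from (\ref{en}). Off the axis,
\[
v_t-v_{rr}=\big((q+\tfrac12)v/r+g\big)_r+O(|v_r|+|v|).
\]
If $g=0$, we start from $v\in L^6$ and $v_r\in L^2$. The $L^p$ theory of the heat equation gives first $v_r\in L^6$ and $v\in L^\infty$,
and then $v_r\in L^p$ for all $p<\infty$ together with H\"older bounds of every order below one. This yields ii) by scaling.
Part iii) follows from maximal $L^p_tL^2_r$ regularity for the term in divergence form, since a source in $L^2$ contributes to $v_r$ an element of $L^\infty_tL^2_r$.

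For iv), the one-dimensional heat semigroup maps $L^1$ to $L^2$ and to $C^{1/4}$ with norms $O(t^{-1/4})$ and $O(t^{-5/8})$.
Young's convolution inequality gives all claims but the fractional ones. For these, note that
\[
L^2_tH^{7/8}_r\cap H^{7/16}_tL^2_r\subset H^{1/6}_tH^{13/24}_r\subset L^3_tL^\infty_r.
\]
By duality $L^{3/2}_tL^1_r$ embeds into the parabolic Sobolev space of order $-\frac78$, and solving the heat equation gains two orders.
At $r=1$ one argues by reflection.
\qed

The class (\ref{adm}) is closed under homogenization. Bars denote weak limits.

\begin{lem}\label{comp}
Let $v_n$ solve (\ref{lin}) with $(q_n,W_n)$ fulfilling (\ref{adm}). Suppose that, locally up to the axis, $v_n$ is bounded in $L^2$ and $g_n\to0$ in $L^2$.
Then along a subsequence $v_n\to v$ in $L^2_{loc}$, where $v$ solves (\ref{lin}) with $g=0$ and with coefficients
$q=\overline{q_n}$ and $W$ fulfilling (\ref{adm}). Moreover $\sigma_n\rightharpoonup\sigma$ in $L^2_{loc}$,
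$H_n\rightharpoonup H$ as measures up to the axis, and
\begin{equation}\label{cov}
W=\overline{W_n}\qquad\mbox{a.e.\ in }\{\overline{q_n\sigma_n}=q\sigma\}.
\end{equation}
\end{lem}
\proof
Lemma \ref{basic} i) and the Aubin-Lions lemma give the strong convergence, so that $\overline{\sigma_n}=v_r+(q+\frac12)v/r=:\sigma$.
Locally off the axis we may subtract from $v_n$ the solution with source $g_n$ and zero data, which tends to zero in the energy norm.
In identifying weak limits we may therefore assume $g_n=0$ and use Lemma \ref{basic} ii).

Let $d:=\overline{q_n\sigma_n}-q\sigma$. The limit of (\ref{lin}) is
\[
v_t=\sigma_r+(\tfrac32-q)\sigma/r-d/r-\overline{W_n}\,v/r^2.
\]
We multiply this by $v$ and compare with the limit of (\ref{en}) to find that $\overline{\sigma_n^2}-\sigma^2=dv/r$.
By the Cauchy-Schwarz inequality, $d^2\le(\overline{q_n^2}-q^2)\,dv/r$.
Hence $d=ev/r$ with $0\le e\le\overline{q_n^2}-q^2$, where we take $e=0$ if $d=0$.
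Then $W:=\overline{W_n}+e$ satisfies (\ref{adm}) and (\ref{cov}), and $v$ solves (\ref{lin}).
Finally, all terms in (\ref{en}) other than $H_n$ converge in distributions across the axis, and $v$ satisfies (\ref{en}) itself. So $H_n\rightharpoonup H$.
\qed

For $(q,W,g)=(0,\ell,0)$, equation (\ref{lin}) is (\ref{hardy}). Given $\ell\in[h,\frac14]$ we always write
\[
m:=\sqrt\ell-\tfrac12\in(-\tfrac14,0].
\]

\begin{lem}\label{hreg}
If $v$ solves (\ref{lin}) in $Q_1$ with $(q,W,g)=(0,\ell,0)$, then $\omega:=r^{-m}v$ satisfies
\[
|\omega|+|\omega_t|+|\omega_r|/r\le C\|v\|_{L^2(Q_1)}\qquad\mbox{in }Q_{1/2},
\]
with $C$ independent of $\ell\in[h,\frac14]$.
\end{lem}
\proof
Let $\|v\|_{L^2(Q_1)}=1$. Applied to difference quotients in time, the energy estimate bounds $v$, $v_t$ and $v_{tt}$ in $L^\infty_tL^2$ on $Q_{3/4}$.
We have $r^{2+2m}\omega_t=(r^{2+2m}\omega_r)_r$, and hence
\[
r^{2+2m}\omega_r=\int_0^rs^{2+2m}\omega_t\,ds,
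\]
since a nonzero constant of integration would contradict $v/r\in L^2$.
Thus $|\omega_r|\le Cr^{-1/2-m}$, and $\omega$ is bounded. The same applies to $\omega_t$, and then the formula gives $|\omega_r|\le Cr$.
\qed

\section{Local existence and an extensibility criterion}
In this section we assume (\ref{f}), (\ref{visc}) and $|P|\le k$.

\begin{lem}\label{loc}
For data in $\mathcal X$, (\ref{0}) has a unique maximal strong solution, and it is radial.
If $T_{max}<\infty$, then $u_t$ and $\Theta$ do not both belong to $W^{2,1}_6(\Om\times(0,T_{max}))$.
\end{lem}
\proof
The Dirichlet problem for the parabolic Lam\'e system with continuous positive moduli, and the Neumann problem for the heat equation,
have maximal $L^p$ regularity for $1<p<\infty$ (\cite{DHP}).
Write $u=u_0+\int_0^tv$ and freeze the viscosities at $\Theta_0$.
Functions in $W^{2,1}_6$ are H\"older continuous along with their gradients.
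So on bounded sets of pairs $(v,\Theta)$ with the given initial values, the remaining terms are Lipschitz into $L^6(\Om\times(0,T))$,
with constants tending to zero as $T\to0$. The contraction principle gives existence, uniqueness and the continuation statement.
Symmetry follows from uniqueness, and $\Theta\ge0$ follows from $f(0)=0$ by comparison.
\qed

Any breakdown must be visible in the size of the temperature.

\begin{lem}\label{ext}
Let $T_{max}<\infty$.

i) If $\na v$ and $\Theta$ lie in $L^2(\Om\times(0,T_{max}))$, then $\Theta$ is uniformly continuous in $\{|x|\ge d\}\times(0,T_{max})$ for each $d>0$.

ii) $\Theta$ is unbounded in $\Om\times(0,T_{max})$.
\end{lem}
\proof
i) We have $\na u\in L^\infty_tL^2$ and $|S|\le C(|\na v|^2+1+\Theta^2)$. Off the axis, Lemma \ref{basic} iii) and iv) successively give
$\Theta\in L^3_tL^2_r$, $v_r\in L^3_tL^2_r$, $\Theta\in L^\infty_tL^2_r$, $v_r\in L^6_tL^2_r$, and H\"older continuity of $\Theta$.

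ii) Suppose that $\Theta$ is bounded. Then
\begin{equation}\label{super}
\Theta_t-\kappa\Delta\Theta\ge c|\na v|^2-C,
\end{equation}
so that $\na v\in L^2$ and i) applies. For $|x_0|\le\frac12$, $t_0\in(\frac12T_{max},T_{max})$ and small $R$, let
$\mathcal Q_R=B_R(x_0)\times(t_0-R^2,t_0)$. Using Lebesgue measure, put
\[
e(R)=R^{-3}\iint_{\mathcal Q_R}|\na v|^2,\qquad F(R)=R^{-3}\iint_{\mathcal Q_R}g^2,\qquad
y(R)=\av{|\Theta-\langle\Theta\rangle_{\mathcal Q_R}|}{\mathcal Q_R}.
\]
We claim that $y(R)\to0$ as $R\to0$, uniformly in $(x_0,t_0)$.

Testing (\ref{super}) with a cutoff gives $e\le C$.
Writing $\na u(t)=\na u(t_1)+\int_{t_1}^t\na v$ for $t>t_1$, we infer that $F(R)\le C(t_1)R^2+C(T_{max}-t_1)$ for all $t_1$ close to $T_{max}$.
So $F(R)\to0$ uniformly.

As $\na v$ is symmetric, the field $v$ solves $v_t=\dv(2\mu\na v+\lambda(\dv v)I)+\na g$, whose coefficient tensor is uniformly positive on all matrices.
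For solutions of such systems with $g=0$, there is $p>2$ such that the $L^p$ mean of the gradient on $\mathcal Q_{R/2}$
is bounded by a multiple of its $L^2$ mean on $\mathcal Q_R$ (\cite{GS}).
We remove $g$ by the energy estimate and compare with the system frozen at $\langle\Theta\rangle_{\mathcal Q_R}$.
We also compare $\Theta$ with a caloric function. For $\theta\in(0,\frac14)$ this gives
\begin{equation}\label{camp}
\begin{split}
e(\theta R)&\le C\big(\theta^2+\theta^{-3}y(R)^{1-2/p}\big)e(R)+C\theta^{-3}F(R),\\
y(\theta R)&\le C\theta y(R)+C\theta^{-5}\big(e(R)+R^2\big).
\end{split}
\end{equation}
Fix $\theta$ with $C\theta\le\frac14$. Given a small $\eps_1>0$, choose $\eps_2$ and then $R_0$ so small that by (\ref{camp})
the pair of inequalities $y\le\eps_1$, $e\le\eps_2$ passes from $R\le R_0$ to $\theta R$, and that $e(R)\le\eps_2$ alone implies
$y(\theta R)\le\frac14y(R)+\frac12\eps_1$.

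It remains to reach this situation along $R_j=\theta^jR_0$ within a bounded number of steps.
The slab $\{t>t_0-\delta R_j^2\}$ contributes at most $C\delta^{1-2/p}+CF(2R_j)$ to $e(R_j)$, which is less than $\frac12\eps_2$ if $\delta$ and $R_0$ are small.
On the rest of $\mathcal Q_{R_j}$, the backward heat kernel with pole $(x_0,t_0)$ is at least $c(\delta)R_j^{-3}$.
By (\ref{super}) and the boundedness of $\Theta$, the remaining contributions therefore have a bounded sum over $j$.
So $e(R_j)>\eps_2$ only for a bounded number of indices. A long run of indices with $e(R_j)\le\eps_2$ thus occurs within a bounded number of steps,
and at its end $y\le\eps_1$. This proves the claim.

Together with i), it shows that the viscosities have vanishing mean oscillation in $\Om\times(0,T_{max})$.
For such coefficients, the Dirichlet problem for a parabolic system with right-hand side $\dv G$ admits the estimate
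$\|\na v\|_{L^p}\le C\|G\|_{L^p}$ for zero initial data and all $p\in(1,\infty)$ (\cite{DK}).
With Gronwall's lemma for the term $\na u$, we obtain $\na v\in L^p$ for all $p<\infty$.
Then $\Theta\in W^{2,1}_6$, and $\na\Theta$ is bounded. Maximal regularity and Gronwall's lemma finally give $v\in W^{2,1}_6$, contrary to Lemma \ref{loc}.
\qed

\section{Relaxed states. Persistence of singular behavior}\label{s4}
The radial derivative of the heat potential of a radial source $S$ is
\[
J[S](r,t):=\int_{-\infty}^t\int_0^\infty K\big(r,s,\kappa(t-\tau)\big)S(s,\tau)\,s^2dsd\tau,
\]
where $K=\pa_rG$ and
\[
G(r,s,t)=\frac{e^{-(r^2+s^2)/(4t)}}{\sqrt{4\pi}\,t^{3/2}}\cdot\frac{\sinh z}z,\qquad z=\frac{rs}{2t}.
\]

\begin{lem}\label{ker}
We have
\begin{equation}\label{K1}
K(r,s,t)<0\ \mbox{ if }s\le r,\qquad\quad
\int_0^\infty K(r,s,t)\,dt=\begin{cases}-r^{-2},&s<r,\\0,&s>r,\end{cases}
\end{equation}
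and for $r$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{K2}
|K(r,s,t)|\le Ct^{-1}(1+t)^{-3/2}e^{-(r-s)^2/(8t)}.
\end{equation}
Let $\iint_{Q_R}|S_n|\le CR^4$ for $R\ge1$, and let $S_n\rightharpoonup S$ as measures, with $\kappa$ fixed.
Then off the axis $J[S_n]$ is bounded in $L^1_{loc}$ and tends to $J[S]$ in distributions.
If $S_n$ is also bounded in $L^4_{loc}$ off the axis, then these functions are continuous on $\{r>0,\,t\le0\}$ and converge locally uniformly there.
\end{lem}
\proof
We compute $K=G\cdot(s\phi(z)-r)/(2t)$ with $\phi(z)=\coth z-\frac1z$, and $\max\{0,1-\frac1z\}<\phi(z)<\min\{1,\frac z3\}$.
This gives the sign. Together with $G\le Ct^{-3/2}(1+z)^{-1}e^{-(r-s)^2/(4t)}$ it also gives (\ref{K2}).
The integral in (\ref{K1}) follows from Newton's formula $\int_0^\infty G\,dt=1/\max\{r,s\}$.

By (\ref{K2}), the set $Q_{2R}\setminus Q_R$ contributes $O(R^{-5}\cdot R^4)$ to $J[S_n]$ for large $R$.
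The kernel is continuous away from $(s,\tau)=(r,t)$, and it depends continuously on $(r,t)$ as an element of $L^{4/3}_{loc}$.
The remaining claims follow.
\qed

The next definition records what will be known about limits of rescaled solutions. On the set where the temperature may be flat, only (\ref{adm}) is required.

\begin{defi}
Let $\kappa\ge1$ and $\ell\in[h,\frac14]$. A {\em relaxed state} with parameters $(\kappa,\ell)$ is a solution $v$ of (\ref{lin}), (\ref{adm})
in $\{r>0,\,t\le0\}$ with $g=0$, such that
\begin{equation}\label{grow}
\av{v^2}{Q_R}\le CR\qquad\mbox{for all }R\ge1
\end{equation}
with some $C>0$, and such that with $J:=J[H]$,
\[
(q,W)=(0,\ell)\qquad\mbox{a.e.\ in }\{J<0\}.
\]
\end{defi}
By Lemmas \ref{basic} and \ref{ker}, $J$ is continuous off the axis.
The class is invariant under $v\mapsto cv(\theta r,t_0+\theta^2t)$ for $c\ne0$, $\theta>0$ and $t_0\le0$.
The key observation is that for large $\kappa$, negativity of $J$ spreads inward.

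\begin{lem}\label{inward}
Let $v_n$ be relaxed states with parameters $\kappa_n\to\infty$ and $\ell_n\to\ell$ which satisfy (\ref{grow}) uniformly, and let
$J_n<0$ on $[1,\kappa_n]\times[-1,0]$. Suppose that $v_n\to v$ locally uniformly off the axis, and that $v(r_1,t_0)\ne0$ for some
$r_1\in(0,1)$ and $t_0\in(-1,0]$. Then for each $r_0\in(r_1,1]$ there is a neighborhood $I$ of $t_0$ in $(-1,0]$ such that
$J_n<0$ on $[r_0,1]\times I$ for all large $n$.
\end{lem}
\proof
Otherwise, along a subsequence, $\{J_n\ge0\}$ contains points with $r\in[r_0,1]$ and $t\to t_0$.
Fix $\delta\in(0,\frac{1+t_0}2)$ such that $v(r_1,t)\ne0$ whenever $|t-t_0|\le\delta$ and $t\le0$.
Let $(r_n,t_n)$ maximize $r-|t-t_0|/\delta$ on $\{J_n\ge0\}\cap([r_1,1]\times[-1,0])$.
The maximum is at least $r_0-o(1)$. So we may assume that $r_n\to\bar r\ge r_0$ and $t_n\to\bar t$, with $|t_n-t_0|\le\delta$.
By maximality and the hypothesis,
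\begin{equation}\label{free}
J_n(s,t_n-\tau)<0\qquad\mbox{if }0\le\tau\le\delta\mbox{ and }r_n+\tau/\delta<s\le\kappa_n.
\end{equation}
For $\delta'\in(0,\frac\delta2)$ we split the integral
\[
0\le\kappa_nJ_n(r_n,t_n)=\int_0^\infty\!\!\int_0^\infty\kappa_nK(r_n,s,\kappa_n\tau)H_n(s,t_n-\tau)\,s^2dsd\tau
\]
into four parts.

{\em (a) $\tau>\delta'$ or $s>\kappa_n/2$.}
H\"older's inequality on dyadic annuli, Lemma \ref{basic} and (\ref{grow}) give
\[
\int_{t_n-2d}^{t_n}\int_{B_R}H_n\le C(\delta')R^{5/2}d^{3/4}\qquad\mbox{for }\delta'\le d\le R^2.
\]
We use this for $R=2^j\sqrt{\kappa_nd}$, $j\ge0$. By (\ref{K2}), the range $d<\tau<2d$ contributes at most
\[
C(\delta')\kappa_n^{-3/2}d^{-5/2}(\kappa_nd)^{5/4}d^{3/4}=C(\delta')\kappa_n^{-1/4}d^{-1/2}.
\]
The sum over $d=2^i\delta'$ tends to zero. If $\tau\le\delta'$ and $s>\kappa_n/2$, the kernel is at most $Ce^{-cs}$, so this contribution tends to zero too.

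{\em (b) $\tau\le\delta'$ and $r_n<s\le r_n+2\tau/\delta$.}
The kernel is at most $C/\tau$, and its $L^{3/2}$ norm on this wedge is at most $C\delta'^{1/3}$.
As $H_n$ is bounded in $L^3$ there, the contribution is at most $C\delta'^{1/3}$, with $C$ independent of $\delta'$.

{\em (c) $\tau\le\delta'$ and $r_n+2\tau/\delta<s\le\kappa_n/2$.}
Let $x=s-r_n$. By (\ref{free}), $v_n$ solves (\ref{hardy}), with $\ell_n$, in a backward cylinder of radius $c\min\{1,x\}$ about $(s,t_n-\tau)$.
Lemma \ref{basic} ii) gives $|v_n|\le Cs^{1/2}$ and $[v_n]_{3/4}\le Cs^{-1/4}$ there. By interior gradient estimates,
\[
H_n(s,t_n-\tau)\le Cs^{-1/2}(1+x^{-1/2}).
\]
In the variables $x$ and $\vartheta=\kappa_n\tau$, the integrand is thus dominated by the integrable function
\[
C\vartheta^{-1}(1+\vartheta)^{-3/2}e^{-x^2/(8\vartheta)}(x^{-1/2}+x^{3/2}).
\]
For fixed $x,\vartheta>0$, interior regularity shows that $H_n(r_n+x,t_n-\vartheta/\kappa_n)$ converges to a limit which does not depend on $\vartheta$.
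By (\ref{K1}), the contribution tends to zero.

{\em (d) $\tau\le\delta'$ and $s\le r_n$.}
Here $K<0$ and $s^2H_n\ge hv_n^2$. By Fatou's lemma and (\ref{K1}), the upper limit of this contribution is at most
\[
-h\bar r^{-2}\int_0^{\bar r}v^2(s,\bar t)\,ds.
\]
This number is negative and independent of $\delta'$. For small $\delta'$ we have a contradiction.
\qed

As a consequence, closeness to the singular profile $r^m$ passes from each scale to the next.

\begin{lem}\label{iter}
There are $\eta>0$ and $\kappa_0\ge1$ with the following property. Let $v$ be a relaxed state with $\kappa\ge\kappa_0$, and let
$I\subset(-\infty,0]$ be a bounded interval of positive length such that for all $t_0\in I$,
\begin{equation}\label{good}
\av{|v-r^m|^2}{Q_R(t_0)}\le\eta^2R\ \mbox{ for all }R\ge1,\qquad J<0\ \mbox{ on }[1,\kappa]\times[t_0-1,t_0].
\end{equation}
Then $\liminf_{R\to0}R^{-2\sqrt\ell}\int_I\int_{B_R}H>0$.
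\end{lem}
\proof
We first find $\eta,\theta\in(0,\frac12]$ and $\kappa_0$ such that if $v$ satisfies (\ref{good}) with $t_0=0$, then so does
$v(\theta r,\theta^2t)/(c\theta^m)$ for some $c\in[\frac12,\frac32]$.

With $\eta$ and $\theta$ as specified below, suppose that this fails for states $v_n$ with $\kappa_n\to\infty$ and $\ell_n\to\ell$.
Let $v$ be a limit as in Lemma \ref{comp}; off the axis the convergence is locally uniform.
By Lemma \ref{inward}, the coefficients of $v$ equal $(0,\ell)$ a.e.\ in $Q_1\cap\{v\ne0\}$.
On $\{v=0\}$ they play no role, because $v_r=0$ a.e.\ there.
So Lemma \ref{hreg} applies to $v-r^m$. For $\omega=r^{-m}v$ and $c:=\omega(0,0)$ it gives
\[
|\omega-1|\le C\eta,\qquad|\omega-c|\le C\eta(r^2+|t|)\qquad\mbox{in }Q_{1/2}.
\]
We fix $\eta$ with $C\eta\le\frac12$. Then there is an absolute constant $C_1$ such that for large $n$,
\[
\av{|v_n-cr^{m_n}|^2}{Q_R}\le C_1\eta^2R\qquad\mbox{for all }R\ge\theta.
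\]
Indeed, for $R\le\frac12$ this follows from the last estimate and $L^2$ convergence, and for $R\ge\frac12$ from (\ref{good}) and $|c-1|\le C\eta$.
If $4C_1\theta\le1$, the rescaled state hence satisfies the first condition in (\ref{good}), as $m_n\le0$.
Since $v>0$ in $Q_{1/2}$ and on its top and bottom off the axis, Lemma \ref{inward} and compactness give $J_n<0$ on $[\theta,1]\times[-\theta^2,0]$ for large $n$.
So the second condition holds too, a contradiction.

Iterating at each $t_0\in I$, we obtain $J<0$ on $(0,1]\times I$, and
\begin{equation}\label{low}
\av{v^2}{Q_{\theta^j}(t_0)}\ge4^{-j-1}\theta^{2jm}\qquad\mbox{for all }j\ge0.
\end{equation}
Thus $v$ solves (\ref{hardy}) in $B_1\times I$, and $\omega=r^{-m}v$ is continuous up to the axis for $t$ in the interior of $I$.
If $\omega(0,\cdot)$ vanished identically there, Lemma \ref{hreg} would give $|v|\le Cr^{m+2}$ locally, contradicting (\ref{low}).
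So $|v|\ge c'r^m$ with some $c'>0$ near a point of the axis. The claim follows from $H\ge hv^2/r^2$ and $2m+1=2\sqrt\ell$.
\qed

To verify (\ref{good}) we use the deficit in the inequality $H\ge2\sqrt h\,\sigma v/r$, namely
\begin{equation}\label{Z}
Z:=H-2\sqrt h\,\frac{\sigma v}r=\Big(\sigma-\sqrt h\,\frac vr\Big)^2+(W-h)\frac{v^2}{r^2}\ge0.
\end{equation}
Note that $Z_n\rightharpoonup Z$ off the axis in the situation of Lemma \ref{comp}.

\begin{lem}\label{rigid}
Let $\kappa\ge\kappa_0$ and $C_0>0$. For all sufficiently small $\eps>0$ the following holds with $L=\eps^{-1/4}$.
If $v$ is a relaxed state with parameters $(\kappa,\ell)$, where $2\sqrt\ell\le2\sqrt h+\eps$, and if
\begin{equation}\label{seed}
\int_{-2}^0\int_{B_2\setminus B_1}v^2=1,\qquad
\iint_{Q_R}H\le C_0R^{7/2}\ \mbox{ for }R\ge1,\qquad
\iint_{Q_L\cap\{r>1\}}Z\le C_0\eps^{1/5},
\end{equation}
then $\liminf_{R\to0}R^{-2\sqrt\ell}\int_{-1}^0\int_{B_R}H>0$.
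\end{lem}
\proof
Let $v_n$ satisfy the hypotheses with $\eps_n\to0$. It suffices to prove the conclusion along a subsequence.
The bound for $H_n$ implies $\langle v_n^2\rangle_{Q_R}\le CR^{1/2}$ for $R\ge1$. Let $v$ be a limit as in Lemma \ref{comp}.
Then $Z=0$ in $\{r>1\}$, so that $\sigma=\sqrt h\,v/r$ and $Wv=hv$ there.
With $m=\sqrt h-\frac12$ and $\omega=r^{-m}v$, these identities and (\ref{lin}) become
\[
r\omega_r=-q\omega,\qquad \omega_t=2\sqrt h\,\omega_r/r\qquad\mbox{for }r>1,\ t<0.
\]
Hence $\omega=F(t+r^2/(4\sqrt h))$ with some $F$ defined on $\R$, and $|F'|\le C|F|/r^2$.
On each characteristic $r$ can be taken arbitrarily large. So $F$ is constant, that is, $v=cr^m$ in $\{r>1\}$, and $c\ne0$ by (\ref{seed}).

In particular $H$ is positive and independent of $t$ in $\{r>1\}$. By Lemma \ref{ker},
\[
J_n\le J[H_n1_{\{s>1\}}]\to-\frac1{\kappa r^2}\int_1^rH(s)s^2ds<0
\qquad\mbox{locally uniformly in }\{r>1,\ t\le0\}.
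\]
For $R_0>1$ let $\tilde v_n(r,t)=v_n(R_0r,R_0^2t)/(cR_0^{m_n})$ and $I=[-R_0^{-2},0]$.
We have just shown that $\tilde v_n$ satisfies the second condition in (\ref{good}) for large $n$.

As to the first, by (\ref{seed}) the region $\{r<1/R_0\}$ contributes at most $CR_0^{-2m_n}(RR_0)^{-3/2}\le C/R_0$ to the mean.
We fix $R_0$ so that this is at most $\frac12\eta^2$.
The remaining region contributes at most $C(R_0)R^{1/2}$, which is less than $\frac12\eta^2R$ for large $R$.
For bounded $R$ its contribution tends to zero as $n\to\infty$, uniformly in $t_0\in I$. Thus Lemma \ref{iter} applies.
\qed

\section{Estimates for the thermal and elastic stresses}\label{s5}
We return to radial strong solutions of (\ref{lin}), (\ref{heat}) on $[0,T]$, where $T<T_{max}$ and $T\le1$, and assume that
\begin{equation}\label{data}
\|u_0\|_{C^1}+\|u_{0t}\|_{W^{1,2}}+\|\Theta_0\|_{L^2}\le K_1.
\end{equation}
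Constants may depend on $K_1$, $\kappa$, $a$ and $f$. Integrands are extended by zero outside $\Om\times(0,T)$. We put
\[
M:=|\na v|^2+(1+\Theta)^2,\qquad D(R):=\int_0^T\!\!\int_{B_R}H,\qquad \Pi(R):=\int_0^T\!\!\int_{B_R}(1+\Theta)^2.
\]
Since $u_t=v$,
\begin{equation}\label{el}
\sup_{t\le T}\int_{B_R}|\na u|^2\le CR^3+CTD(R).
\end{equation}
The Neumann heat kernel of $\Om$ is at most $Ct^{-3/2}e^{-|x-y|^2/(Ct)}$ for $t\le2$ (\cite{Da}).
If $\mathcal G$ is the associated Duhamel operator and $\Theta^0$ is the Neumann heat flow of $\Theta_0$, then
\begin{equation}\label{duh}
0\le\Theta\le\Theta^0+C\mathcal GM.
\end{equation}
In the next estimate, the exponent $1$ would be critical for the thermal stress. Lemma \ref{gauss} provides slightly more.

\begin{lem}\label{morrey}
There are $T_0>0$ and $C>0$ such that if $T\le T_0$, then
\begin{align}
\iint_{Q_R(t_0)}M&\le CR^{1+\al}\qquad\mbox{for all }R>0,\ t_0\le T,\label{M1}\\
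\|\mathcal G(M1_E)\|_{L^2(\Om\times(0,T))}^2&\le CT^{\al/2}\iint_EM\qquad\mbox{for all measurable }E,\label{M2}\\
D(1)+\Pi(1)&\le CT.\label{M3}
\end{align}
\end{lem}
\proof
Let $[\![\varphi]\!]:=\sup R^{-1-\al}\iint_{Q_R(t_0)}\varphi$, the supremum being taken over $R\le1$ and $t_0\le T$, and let $Y=[\![M]\!]$.
Then $Y$ depends continuously on $T$ and tends to zero as $T\to0$.

The bound $CYR^{1+\al}$ also holds on cylinders with arbitrary centers $x$.
Indeed, if $|x|>2R$, then by symmetry the integral is at most $C(R/|x|)^2$ times that over $Q_{2|x|}(t_0)$.
By the semigroup property, the left-hand side of (\ref{M2}) is therefore at most
\[
C\iint_EM(x,t)\int_0^{2T}\tau^{-3/2}\iint_{|t'-t|<\tau}e^{-|x-x'|^2/(C\tau)}M(x',t')\,dx'dt'\,d\tau\,dxdt
\le CYT^{\al/2}\iint_EM.
\]
We use this with $E=Q_{2R}(t_0)$. In $Q_R(t_0)$, the potential of the remaining part of $M$ is at most
$CY\sum_{j\ge0}(2^jR)^{\al-2}\le CYR^{\al-2}$.
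The set $Q_R(t_0)\cap\{t>0\}$ has measure at most $CR^{5-\al}T^{\al/2}$, and $\iint_{Q_R(t_0)}(\Theta^0)^2\le CR^2$. So (\ref{duh}) gives
\[
[\![(1+\Theta)^2]\!]\le C+CT^{\al/2}Y^2.
\]
From (\ref{el}) and $D(R)\le C(1+TR^{-2})YR^{1+\al}$ we get $[\![|\na u|^2]\!]\le C+CTY$.

Next we apply Lemma \ref{gauss} with $t_1=t_0+R^2$, multiply by $\tau^{-1/2-\al}$ and integrate.
The initial term is bounded because $u_{0t}$ is bounded in $L^6$. Dyadic summation gives
\[
R^{-1-2\al}\iint_{Q_R(t_0)}|\na v|^2\le C+C\int_0^{t_0}\!\!\int\tau^{-1/2-\al}g^2\Gamma\le C+CR^{-\al}[\![g^2]\!].
\]
Altogether $Y\le C(1+TY+T^{\al/2}Y^2)$. By continuity, $Y\le C$ for small $T_0$, which proves (\ref{M1}) and (\ref{M2}).

Finally, testing (\ref{lin}) with $v-u_{0t}$ yields $D(1)\le CT+CT^2D(1)+C\Pi(1)$, while (\ref{duh}) and (\ref{M2}) yield
$\Pi(1)\le CT+CT^{\al/2}(D(1)+\Pi(1))$. After decreasing $T_0$, we obtain (\ref{M3}).
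\qed

We also need to compare the thermal stress with the actual size of the dissipation.

\begin{lem}\label{therm}
Let $\beta\in(0,1)$ and $N:=\sup_{R>0}R^{-\beta}D(R)$. If $T$ is small enough, depending on $\beta$ as well, then
\[
\sup_{R>0}R^{-\beta}\Pi(R)\le CT^{\al/2}N+C\sup_{R>0}R^{-\beta}\int_0^T\!\!\int_{B_R}(1+\Theta^0)^2.
\]
\end{lem}
\proof
Let $N'$ be the left-hand side, which is finite. Split $\mathcal GM=z_1+z_2$ according to sources inside and outside $B_{2R}$.
By (\ref{M2}), $\|z_1\|_{L^2}^2\le CT^{\al/2}(N+N')R^\beta$.
In $B_R\times(0,T)$ we have $z_2\le CR^{\al-2}$ by (\ref{M1}).
The time integral of the heat kernel over $(0,T)$ is at most $C|x-y|^{-1}e^{-|x-y|^2/(CT)}$. Since $\beta<1$, this implies
\[
\int_0^T\!\!\int_{B_R}z_2\le C(N+N')R^{2+\beta}e^{-R^2/(CT)}.
\]
Hence also $\int_0^T\int_{B_R}z_2^2\le CT^{\al/2}(N+N')R^\beta$. We insert this into (\ref{duh}) and absorb $N'$.
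\qed

\section{Concentrated initial data. Proof of Theorem \ref{main}}\label{s6}
Let $\chi(x)=\exp(-1/(1-|x|^2))$ for $|x|<1$ and $\chi=0$ elsewhere. For fixed $K_0>0$ and $\delta\in(0,1)$, and for $\rho\in(0,1)$,
we consider data in $\mathcal X$ of the form
\begin{equation}\label{bump}
u_{0t}=\bar v+\delta\rho^{-1/2}\chi\Big(\frac x\rho\Big)\frac x\rho,\qquad
\Theta_0=\bar\Theta+\rho^{-5/4}\chi\Big(\frac x\rho\Big),\qquad
\|(u_0,\bar v,\bar\Theta)\|_{C^1}<K_0.
\end{equation}
They satisfy (\ref{data}) uniformly in $\rho$. We let $\ell=\frac94-\langle P^2\rangle\ge h$ and suppose, besides $|P|\le k$ and $\langle P\rangle=0$, that
\begin{equation}\label{par}
0<\eps\le\tfrac1{16},\qquad \beta:=2\sqrt h+\eps<1,\qquad 2\sqrt\ell\le2\sqrt h+\tfrac\eps3.
\end{equation}
Until the proof of the theorem, we make the following assumption, which will turn out to be contradictory:
\begin{equation}\label{ass}
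\mbox{there are data (\ref{bump}) with $\rho=\rho_n\to0$ for which $T_{max}>T:=\rho^2$.}
\end{equation}
The index $n$ is dropped from $\rho,T,D,\Pi,N$ and from the unscaled solutions, and we pass to subsequences freely.
The heat flow of the temperature bump is at most $\rho^{-5/4}$, and its squared $L^2$ norm is at most $C\rho^{1/2}$. So Lemma \ref{therm} gives
\begin{equation}\label{Pi}
\Pi(R)\le C(\rho^\al N+\rho^2+\rho^{5/2-\beta})R^\beta=o(1)(N+\rho^{2-\beta})R^\beta.
\end{equation}

Given $r_n\to0$, $A_n>0$ and $\tau_n\in(0,T/r_n^2]$, we define for $-\tau_n\le t\le0$
\begin{equation}\label{resc}
w_n=\frac v{A_n},\qquad\Theta_n=\Theta,\qquad\Xi_n=\frac{r_n(1+\Theta)}{A_n},\qquad U_n=\frac{r_n|\na u|}{A_n},
\end{equation}
with all right-hand sides evaluated at $(r_nr,r_n^2(\tau_n+t))$.
Then $w_n$ solves (\ref{lin}) with $q_n=P(\Theta_n)$, $W_n=\frac94-q_n^2$ and $|g_n|\le C(\Xi_n+U_n)$. If $H_n$ is its dissipation, then
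\[
\pa_t\Theta_n=\kappa\Delta\Theta_n+A_n^2S_n,\qquad|S_n-H_n|\le C\Xi_n|\na w_n|.
\]
We shall use two such rescalings. Both will satisfy $A_n\to\infty$, $r_nA_n\to0$ and, for all $R\ge1$,
\begin{equation}\label{bds}
\iint_{Q_R}H_n\le CR^4,\qquad\iint_{Q_R}\Xi_n^2\le o(1)R^4,\qquad\sup_t\int_{B_R}U_n^2\le o(1)R^3.
\end{equation}

Let $X=e^{\kappa t\Delta}\chi$ in $\R^3$. Since $X_r/r$ solves the heat equation in $\R^5$, it is smooth,
and it is negative for $t>0$ as well as at $(0,0)$.
Subtract from $\Theta$ the function $\rho^{-5/4}X(x/\rho,t/\rho^2)$, the whole-space heat potential of $S1_\Om$,
and the heat flow of a $C^1$ extension of $\bar\Theta$.
The remainder is caloric in $\Om$, vanishes initially, and is bounded in $L^\infty_tL^1$ by (\ref{M3}). So its gradient is bounded in $B_{1/2}$.
Locally uniformly, this gives
\begin{equation}\label{rep}
\pa_r\Theta_n=b_n+A_n^2J[S_n]+O(r_n),\qquad
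b_n:=\rho^{-9/4}r_nX_r\Big(\frac{r_nr}\rho,\frac{r_n^2(\tau_n+t)}{\rho^2}\Big).
\end{equation}

The next lemma makes precise that steep temperatures produce laminates.

\begin{lem}\label{lam}
Assume $A_n\to\infty$, $r_nA_n\to0$, $\tau_n\to\tau_\infty\in(0,\infty]$ and (\ref{bds}), and let $w$ be a limit of $w_n$ as in Lemma \ref{comp}.
Let $\Lambda_n\ge A_n^2$, and suppose that in $\{r>0,\,-\tau_\infty<t<0\}$ the functions $\pa_r\Theta_n/\Lambda_n$ are bounded in $L^1_{loc}$
and converge in distributions to a function $j$. Then the coefficients of $w$ satisfy $(q,W)=(0,\ell)$ a.e.\ in $\{j\ne0\}$.
\end{lem}
\proof
We work locally off the axis. The function $\Xi_n$ solves the heat equation with source $r_nA_nS_n$, which is bounded in $L^1$.
By Lemma \ref{basic} iv) and iii), first $\Xi_n$ and then $\na w_n$ are bounded in $L^3_tL^2_r$. So $S_n$ is bounded in $L^{3/2}_tL^1_r$.

For suitable constants $c_n$, the functions $z_n=(\Theta_n-c_n)/\Lambda_n$ are bounded in $L^1$.
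This follows from Poincar\'e's inequality, since the equation bounds the time derivative of a weighted spatial mean of $z_n$ in $L^1$.
By Lemma \ref{basic} iv), $z_n$ is bounded in $L^2_tH^{9/8}_r\cap H^{9/16}_tL^2_r$. Hence $\pa_rz_n\to j$ strongly in $L^2$.

Let $\varphi$ be smooth and periodic with mean zero, let $\Phi$ be a periodic primitive, and put $\psi_n=\Phi(\Theta_n)/\Lambda_n$.
Then $\psi_n\to0$ uniformly, and $\pa_r\psi_n=\varphi(\Theta_n)\pa_rz_n$. Therefore $\overline{\varphi(\Theta_n)}\,j=0$.
The choices $\varphi=P$ and $\varphi=P^2-\langle P^2\rangle$ show that $q=0$ and $\overline{W_n}=\ell$ on $\{j\ne0\}$.

Now take $\varphi=P$, and test the equation for $w_n$ with $\zeta\psi_n$, where $\zeta$ is a cutoff function.
Being a uniformly Lipschitz function of $z_n$, the function $\psi_n$ is bounded in $H^{9/16}_tL^2_r$. By interpolation it tends to zero in $H^{1/2}_tL^2_r$.
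On the other hand, $w_n$ is bounded in $L^2_tH^1_r\cap H^1_tH^{-1}_r\subset H^{1/2}_tL^2_r$.
So the term containing $\pa_tw_n$ tends to zero, as do all terms containing $g_n$ or $\psi_n$ undifferentiated.
What remains is $\iint\zeta\sigma_nq_n\pa_rz_n\to0$. Thus $\overline{q_n\sigma_n}=0=q\sigma$ on $\{j\ne0\}$, and (\ref{cov}) gives $W=\ell$ there.
\qed

A first application shows that the dissipation concentrates far below the scale of the data.
Since $D(R)=O(R^3)$ as $R\to0$ for each $n$, the supremum $N$ is attained.

\begin{lem}\label{conc}
We have $N/\rho^{2-\beta}\to\infty$. If $r_n$ is such that $D(r_n)=Nr_n^\beta$, then $r_n/\rho\to0$.
\end{lem}
\proof
The second claim follows from the first, since $Nr_n^\beta\le C\rho^2$ by (\ref{M3}).
Suppose that $N\le C\rho^{2-\beta}$ along a subsequence. We use (\ref{resc}) with length scale $\rho$, $A_n=\rho^{-1/2}$ and $\tau_n=1$. Then
\begin{equation}\label{c1}
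\int_{-1}^0\int_{B_R}H_n=\rho^{-2}D(\rho R)\le CR^\beta\qquad\mbox{for all }R>0,
\end{equation}
and (\ref{bds}) follows from (\ref{Pi}) and (\ref{el}).
With $\Lambda_n=\rho^{-5/4}$, (\ref{rep}) and Lemma \ref{ker} give $j=X_r(r,t+1)<0$.
By Lemma \ref{lam}, the limit $w$ solves (\ref{hardy}) for all $r>0$ and $t\in(-1,0)$.

The energy bounds hold down to $t=-1$. So $w$ has the initial value $\delta r\chi\ge0$, and $\sup_t\int_{B_R}w^2$ grows at most polynomially in $R$.
For $t_1\in(-1,0)$, the function
\[
\psi=r^m(t_1-t)^{-3/2-m}e^{-r^2/(4(t_1-t))}
\]
solves the adjoint equation and belongs to the energy space for $t<t_1$. Therefore $\int w\psi$ is a positive constant on $(-1,t_1)$.
By Lemma \ref{hreg}, it converges to a positive multiple of $(r^{-m}w)(0,t_1)$ as $t\nearrow t_1$.
Hence $\int_{-1}^0\int_{B_R}H\ge cR^{2\sqrt\ell}$ for small $R$. Since $2\sqrt\ell<\beta$, this contradicts (\ref{c1}).
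\qed

At the maximizing radius we now select a time at which the deficit (\ref{Z}) is small.

\begin{lem}\label{select}
Assume (\ref{par}) and (\ref{ass}), and let $\kappa\ge1$. Then there is a relaxed state with parameters $(\kappa,\ell)$ which satisfies (\ref{seed})
with an absolute constant $C_0$, and for which
\begin{equation}\label{inner}
\int_{-1}^0\int_{B_R}H\le\frac{C_0}\eps R^{2\sqrt h+\eps/2}\qquad\mbox{for all }R\le1.
\end{equation}
\end{lem}
\proof
{\em Step 1: The deficit is small on average in time.}
Let $r_n$ be as in Lemma \ref{conc}, and let $T_n=T/r_n^2$. For the moment, rescale lengths by $r_n$ and times by $r_n^2$, without a time shift,
and divide by the amplitude $(D(r_n)/r_n^3)^{1/2}$. We mark the resulting quantities on $(0,T_n)$ by a tilde.
By maximality, (\ref{Pi}), (\ref{el}) and Lemma \ref{conc}, there are positive numbers $\delta_n\to0$ such that
\[
\tilde D(1)=1,\qquad\tilde D(R)\le R^\beta,\qquad\int_0^{T_n}\!\!\int_{B_R}\tilde\Xi^2\le\delta_nR^\beta\qquad\mbox{for all }R>0,
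\]
and $\int_0^{T_n}\int_{B_R}\tilde g^2\to0$ for each $R$.
Since $|u_{0t}|^2\le C/\rho$, also $\int_{B_R}\tilde v^2(\cdot,0)\le CR^3(r_n/\rho)^{3-\beta}\to0$.

Testing (\ref{en}) with a cutoff which is independent of time, we obtain
\begin{equation}\label{mass}
1=\tilde D(1)\le C\int_0^{T_n}\!\!\int_{B_2\setminus B_1}\tilde v^2+o(1)
\end{equation}
with an absolute constant $C$. Let $L=\eps^{-1/4}$. Integrating (\ref{en}) over $B_R\times(0,T_n)$ and dropping the final kinetic energy, we get
\[
R^2\int_0^{T_n}(\tilde\sigma\tilde v)(R,t)\,dt\ge\tilde D(R)-E_n(R),
\]
where $0\le E_n\to0$ in $L^1(1,L)$. By (\ref{Z}), this means that
\[
R^2\int_0^{T_n}\tilde Z(R,t)\,dt\le\tilde D'(R)-\frac{2\sqrt h}R\tilde D(R)+E_n(R).
\]
We multiply by $R^{-2\sqrt h}\ge1/L$ and integrate over $(1,L)$. For large $n$ the result is
\begin{equation}\label{def}
\int_0^{T_n}\!\!\int_{B_L\setminus B_1}\tilde Z\le L(L^\eps-1)+o(1)\le CL\eps\ln\frac1\eps.
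\end{equation}

{\em Step 2: Choice of a time.}
Let $I_d(t)=(t-d,t+d)$, and extend all integrands by zero outside $(0,T_n)$. Put
$\mathcal A(t)=\int_{I_1(t)}\int_{B_2\setminus B_1}\tilde v^2$ and, with sums over integer powers $R$ of two,
\begin{align*}
\mathcal F(t)={}&\frac1{T_n}1_{(-1,T_n+1)}(t)
+\sum_{R\ge1}R^{-7/2}\int_{I_{2R^2}(t)}\int_{B_R}\big(\tilde H+\delta_n^{-1}\tilde\Xi^2\big)\\
&+\eps^{-1/5}\int_{I_{2L^2}(t)}\int_{B_L\setminus B_1}\tilde Z
+\eps\sum_{R\le1}R^{-2\sqrt h-\eps/2}\int_{I_2(t)}\int_{B_R}\tilde H.
\end{align*}
By Fubini's theorem and (\ref{def}),
\[
\int_\R\mathcal F\le C\Big(1+\sum_{R\ge1}R^{-1/2}+\eps^{1/20}\ln\frac1\eps+\eps\sum_{R\le1}R^{\eps/2}\Big)\le C,
\]
whereas $\int_\R\mathcal A\ge c$ by (\ref{mass}). So for an absolute constant $C_2$ there is $t_n\in(-1,T_n+1)$ with
$0<\mathcal F(t_n)\le C_2\mathcal A(t_n)$.

We now use (\ref{resc}) with $\tau_n=\min\{t_n+1,T_n\}$, and with $A_n$ determined by $\int_{-2}^0\int_{B_2\setminus B_1}w_n^2=1$.
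We have $|\tau_n-t_n|\le1$ and $I_1(t_n)\cap(0,T_n)\subset(\tau_n-2,\tau_n)$.
The inequality $\mathcal F(t_n)\le C_2\mathcal A(t_n)$ thus shows that $w_n$ satisfies (\ref{seed}) and (\ref{inner}) with an absolute constant $C_0$,
as well as the first two bounds in (\ref{bds}).

The first term of $\mathcal F$ gives $D(r_n)\le C_2TA_n^2r_n$. Together with Lemma \ref{conc} this implies
\begin{equation}\label{amp}
\rho A_n^2\ge\frac1{C_2}\cdot\frac N{\rho^{2-\beta}}\Big(\frac\rho{r_n}\Big)^{1-\beta}\to\infty,
\end{equation}
and together with (\ref{el}) it implies $\int_{B_R}U_n^2\le Cr_n^2A_n^{-2}R^3+CT^2R^\beta$. So (\ref{bds}) holds in full.
Moreover, (\ref{M1}) yields $A_n^2r_n^3\le Cr_n^{1+\al}$, whence $r_nA_n\to0$.

{\em Step 3: Passage to the limit.}
We claim that $\tau_n\to\infty$. By (\ref{amp}), $w_n(\cdot,-\tau_n)\to0$ uniformly. From (\ref{en}) we have
\[
\frac d{dt}\int w_n^2e^{-r}\le C\int w_n^2e^{-r}+C\int g_n^2e^{-r}.
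\]
If $\tau_n$ were bounded along a subsequence, (\ref{bds}) and Gronwall's lemma would contradict the normalization of $w_n$.

Lemma \ref{comp} thus provides a limit $w$ defined for all $t\le0$. It inherits (\ref{seed}) and (\ref{inner}), and hence satisfies (\ref{grow}).
Also $S_n\rightharpoonup H$ as measures.
Since $r_n/\rho\to0$, the properties of $X$ show that $b_n=-d_nr(1+o(1))$ locally uniformly, with constants $d_n>0$.
Let $\Lambda_n=A_n^2+d_n$, and assume that $A_n^2/\Lambda_n\to\xi\in[0,1]$. By (\ref{rep}) and Lemma \ref{ker}, Lemma \ref{lam} applies with
\[
j=\xi J[H]-(1-\xi)r.
\]
This is negative wherever $J[H]<0$. So $w$ is a relaxed state.
\qed

Lemmas \ref{rigid} and \ref{select} are incompatible for small $\eps$, and this yields the main result.

\medskip\noindent{\sc Proof} of Theorem \ref{main}.\quad
Let $k$ be as in Section \ref{s2}, and let $\nu_0=1/\kappa_0$. Given $\nu\le\nu_0$, put $\kappa=1/\nu$.
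Fix $\eps\in(0,\frac1{16}]$ so small that $2\sqrt h+\eps<1$, and that Lemma \ref{rigid} holds with the absolute constant $C_0$ from Lemma \ref{select}.
Let $\eps_0=\eps/10$. Then (\ref{P}) gives $h\le\ell\le h+\eps/10$, which implies (\ref{par}) because $h\ge\frac18$.

If (\ref{ass}) held, the state from Lemma \ref{select} would satisfy
\[
cR^{2\sqrt\ell}\le\int_{-1}^0\int_{B_R}H\le\frac{C_0}\eps R^{2\sqrt h+\eps/2}
\]
for some $c>0$ and all small $R$. This is impossible, since $2\sqrt\ell\le2\sqrt h+\eps/3$.
So for all $K_0$ and $\delta$ there is $\rho_0>0$ such that $T_{max}\le\rho^2$ for all data (\ref{bump}) with $\rho<\rho_0$.

We decrease $\rho_0$ so that $\rho_0^2$ exceeds neither $T_0$ from Lemma \ref{morrey} nor the prescribed time, expressed in the normalized variables.
Then $\Theta$ is unbounded by Lemma \ref{ext} ii). By (\ref{M3}) and Lemma \ref{ext} i), it is bounded away from the origin.

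Let $\mathcal B$ consist of all such data, for all $K_0>0$, $\delta\in(0,1)$ and $\rho<\rho_0(K_0,\delta)$.
This is a union of relatively open $C^1$ balls in $\mathcal X$.
The velocity perturbation in (\ref{bump}) has $W^{1,2}$ norm at most $C\delta$, and the temperature perturbation has $L^2$ norm $C\rho^{1/4}$.
Hence $\mathcal B$ is dense in the stated sense.
\qed

\end{document}
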